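\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm,mathrsfs}

\theoremstyle{plain}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}
\newtheorem*{thmD}{Theorem D}
\newtheorem*{polar}{The Polar Formula}
\newtheorem*{signlem}{The Sign Lemma}
\newtheorem*{slopelem}{The Slope Lemma}
\theoremstyle{definition}
\newtheorem{defi}{Definition}[section]
\theoremstyle{remark}
\newtheorem*{starex}{Example}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Ce}{\mathbb{C}_{enriched}}
\newcommand{\GC}{\mathcal{GC}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\SU}{\mathcal{S}}
\newcommand{\mer}{\mathscr{M}}
\newcommand{\al}{\alpha}
\newcommand{\ga}{\gamma}
\DeclareMathOperator{\Grad}{Grad}

\begin{document}

\begin{abstract}
Koike, Kuo and Paunescu showed that the curvature of the level curves of a germ
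$f\in\C\{z,w\}$ concentrates in the gradient canyons. We deduce this from Stokes'
theorem, by counting the poles of the slope of the level curve inside a horn. The
singularity need not be isolated. The same slope, together with the maximum
principle, locates the A'Campo bumps.
\end{abstract}

\title[The Dirac Phenomenon by Counting Poles]{The Dirac Phenomenon by Counting Poles,\\
and the A'Campo Bumps}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}\label{intro}

The method can be seen on the cusp $f=\frac12z^2-\frac13w^3$. Its level curves have
slope $dz/dw=w^2/z$. On $f=c$ the slope has three poles, all inside the horn
$|z|\leq\rho|w|^2$, and on the wall of the horn it has modulus $1/\rho$. So for large
$\rho$ and small $c$, the slope wraps the part of the curve inside the horn three times
around nearly all of the Riemann sphere, and this part has total curvature close to
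$3\cdot2\pi$. A wider horn, such as $|z|\leq\rho|w|^{3/2}$, contains no further pole,
and the slope is again small on its boundary. In the limit it therefore holds no further
curvature. We never have to estimate the curvature between the two horns.

\medskip

Now let $f\in\C\{z,w\}$ be any non-zero germ with $f(0,0)=0$. Let $K$ be the absolute
value of the Gaussian curvature of the level curves $\SU_c=\{f=c\}$, let $dS$ be their
area form, and let
\[
g:=-f_w/f_z
\]
be their \emph{slope}. With $\Delta_f:=2f_zf_wf_{zw}-f_w^2f_{zz}-f_z^2f_{ww}$, and $d/dw$
denoting differentiation along $\SU_c$, we have
\begin{gather}
K=\frac{2\,|dg/dw|^2}{(1+|g|^2)^3}=\frac{2\,|\Delta_f|^2}{\|\Grad f\|^6},\label{K}\\
K\,dS=g^*\omega,\qquad \omega:=\frac{\sqrt{-1}\,dt\wedge d\bar t}{(1+|t|^2)^2}.\label{gauss}
\end{gather}
These classical formulas (compare \cite{ness}) are checked in \S\ref{notes}\,(I).

\medskip

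Langevin \cite{langevin} computed the total curvature of the Milnor fibre by means of
polar curves (see also Griffiths \cite{griffiths}). For reduced $f$, Garc\'ia Barroso and
Teissier \cite{GT} used his exchange formula and the generic polars to show that the
curvature concentrates in small balls. Koike, Kuo and Paunescu \cite{KKP} introduced the
gradient canyons, related them to the maxima of $K$ (the \emph{A'Campo bumps}), and proved
that the curvature of an infinitesimal line is carried by its canyons (the \emph{Dirac
phenomenon}). Paunescu and Tib\u ar \cite{PT} connected the two viewpoints by showing that
the generic polars all have the same canyons. Both \cite{PT} and the recent \cite{MPT} quote
the curvature of a canyon from \cite{KKP}.

The proof of the Dirac phenomenon in \cite{KKP} cuts the region between the canyons along
Newton polygons, splits the integrand into four terms, estimates each term on each piece,
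and assembles the pieces by a countable covering. We replace all this by one application of
Stokes' theorem, which also gives the curvature of each canyon and of the whole fibre. Only
the polar curve $f_z=0$ appears, so there is no pencil of polars to follow or to average
over. Beyond basic complex analysis, the only result we assume is the Newton--Puiseux
factorization (\ref{ff}).

\medskip

In \S\ref{structures} we recall the definitions and state Theorems A to D, lettered as in
\cite{KKP}. Theorems B, C and D are unchanged. The definition of a bump and the converse
in Theorem A each need an amendment; see \S\ref{notes}\,(II). The two lemmas on which
everything rests are in \S\ref{slope}. For the Dirac phenomenon alone, one needs
\S\ref{slope}, the short proof of Theorem B, and \S\ref{CD}. Borrowed ideas are identified
in \S\ref{notes}\,(III).

\section{Gradient Canyons and the Main Theorems}\label{structures}

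The notions in this section are those of \cite{KKP}. Let $\F_1$ be the set of convergent
Puiseux series $\al(y)$ of order $O(\al)\geq1$. Each defines an irreducible curve germ, or
\emph{arc}, $\al_*:z=\al(w)$, and two series define the same arc exactly when they are
conjugate. The set of these arcs is $\Ce$. Dots always stand for terms of higher order
in $y$.

For rational $e\geq1$, let $J^{(e)}(\al)$ be the sum of the terms of $\al$ of exponent
$\leq e$. The \emph{disc} of radius $\rho\geq 0$ and the \emph{line}, both of order $e$, are
\begin{align*}
\DD^{(e)}(\al_*;\rho)&:=\{\xi_*\mid \xi=J^{(e)}(\al)+uy^e+\cdots,\ |u|\leq\rho\},\\
\LL^{(e)}(\al_*)&:=\{\xi_*\mid O(\xi-\al)\geq e\}.
\end{align*}
Thus $\LL^{(1)}(\al_*)=\Ce$. Lines of order $e>1$ are called \emph{infinitesimal}. We also
put $\LL^{(\infty)}(\al_*):=\{\al_*\}$.

Let $H$ be the initial form of $f$, $m$ its degree, and $r$ the number of its distinct
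linear factors. Choose unitary coordinates with $H(1,0)\neq0$. The Newton--Puiseux theorem
\cite{wall} then gives
\begin{equation}\label{ff}
f=\text{unit}\cdot\prod_{i=1}^m(z-\zeta_i(w)),\qquad
f_z=\text{unit}\cdot\prod_{j=1}^{m-1}(z-\ga_j(w)),
\end{equation}
with $\zeta_i,\ga_j\in\F_1$. Conjugation permutes each of the two lists. The $\ga_j$ are the
\emph{polars}. Put
\[
h_j:=O\big(f(\ga_j(y),y)\big),\qquad m\leq h_j\leq\infty.
\]

\begin{defi}
If $h_j<\infty$, the \emph{degree} $d_j$ of $\ga_j$ is the least $e\geq1$ such that, for
generic $u\in\C$, $\Grad f$ has the same order along $\ga_j+uy^e$ as along $\ga_j$. If
$h_j=\infty$, then $d_j:=\infty$. The \emph{gradient canyon} of $\ga_j$, of degree $d_j$, is
\[
\GC(\ga_{j*}):=\LL^{(d_j)}(\ga_{j*}).
\]
It is \emph{minimal} if $d_j<\infty$ and it contains no other canyon of finite degree.
\end{defi}

Write $K_*(\xi_*)=(a,L)$ if $K\sim a\|(z,w)\|^L$ along $\xi_*$ with $a>0$, and
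$K_*(\xi_*)=(0,\infty)$ if $K\equiv0$ there. (On a multiple component of $f=0$, $K$ is defined
by continuity.) We write $(a,L)\ll(a',L')$ if $L>L'$, and $(a,L)<(a',L')$ if either $L>L'$,
or $L=L'$ and $a<a'$.

\begin{defi}\label{bump}
The disc $\DD^{(d)}(\beta_*;0)$ is an \emph{A'Campo bump} of degree $d$ if:
\begin{enumerate}
\item $K_*$ is constant on it;
\item for small $|u|$, every $\xi=\beta+uy^d+\cdots$ has $K_*(\xi_*)\leq K_*(\beta_*)$, and the
inequality is strict for $u$ outside a nowhere dense set;
\item when $d>1$, there is $\epsilon>0$ such that $K_*(\xi_*)\ll K_*(\beta_*)$ whenever
$d-\epsilon<O(\xi-\beta)<d$.
\end{enumerate}
\end{defi}

For a polar $\ga$ of finite degree $d$, we shall find in (\ref{Rga}) a continuous function
$R_\ga$ on $\C$ such that, for all but finitely many $u$,
\[
K_*((\ga+uy^d)_*)=(2R_\ga(u),-2d).
\]

\begin{thmA}
Let $\ga$ be a polar of finite degree $d$, and let $R_\ga$ have a local maximum at $u_0$. Then
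$\DD^{(d)}((\ga+u_0y^d)_*;0)$ is an A'Campo bump. There are no other bumps, except that for
$r=1$ there may be bumps of degree one along which $K$ tends to $0$.
\end{thmA}

\begin{thmB}
Distinct canyons of degrees in $(1,\infty]$ are disjoint, and those of degrees in $(1,\infty)$
are minimal. Exactly $r-1$ polars, counted with multiplicity, have degree one; their canyon
is $\Ce$. For $r>1$, this canyon is minimal if and only if there are exactly $r$ distinct
$\zeta_i$.
\end{thmB}

\begin{defi}
The \emph{horn} $H_{orn}^{(e)}(\al_*;\rho;\eta)$ is the part of the ball $\|(z,w)\|\leq\eta$ swept
out by the curves $z=J^{(e)}(\al)(w)+uw^e$, $|u|\leq\rho$. The \emph{total asymptotic
curvature} of a line is
\begin{equation}\label{measure}
\mer_f(\LL^{(e)}(\al_*)):=\lim_{\rho\to\infty}\,\lim_{\eta\to0}\,\lim_{c\to0}
\int_{\SU_c\cap H_{orn}^{(e)}(\al_*;\rho;\eta)}K\,dS
\end{equation}
if $e<\infty$, and $0$ if $e=\infty$.
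\end{defi}

For a canyon $\CC$, let $m(\CC)$ be the number of indices $j$ with $\ga_{j*}\in\CC$, and let
$\mu_f(\CC)$ be the sum of $h_j-1$ over these indices.

\begin{thmC}
A canyon $\CC$ of degree $d$, $1<d<\infty$, has
\[
\mer_f(\CC)=2\pi[\mu_f(\CC)+m(\CC)].
\]
A canyon of infinite degree has $\mer_f(\CC)=0$.
\end{thmC}

\begin{thmD}[The Dirac phenomenon]
Let $\CC_1,\dots,\CC_n$ be the distinct minimal canyons of degree $>1$. For every
infinitesimal line $\LL$,
\[
\mer_f(\LL)=\sum_{\CC_i\subseteq\LL}\mer_f(\CC_i),
\]
and this is non-zero exactly when $\LL$ contains some $\CC_i$. Moreover
\[
\mer_f(\Ce)=2\pi m(r-1)+\sum_{i=1}^n\mer_f(\CC_i),
\]
where the sum is empty if there are exactly $r$ distinct $\zeta_i$.
\end{thmD}

We obtain Theorems C and D together, from one statement.

\begin{polar}
For every line $\LL$ of order $e$, $1\leq e<\infty$, the limit \textup{(\ref{measure})} exists, and
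\begin{equation}\label{PF}
\mer_f(\LL)=2\pi\sum h_j,
\end{equation}
summed over the $j$ with $d_j<\infty$ and $\GC(\ga_{j*})\subseteq\LL$.
\end{polar}

\section{The Slope Relative to An Arc}\label{slope}

Take a line $\LL=\LL^{(e)}(\al_*)$, $e<\infty$, and substitute
\begin{equation}\label{sub}
z=\al(y)+uy^e,\qquad w=y=s^N,
\end{equation}
where $N$ is a common denominator of $e$ and of the exponents of $\al,\zeta_i,\ga_j$. A germ in
$(z,w)$ becomes a holomorphic function of $(u,s)$ near $\C\times\{0\}$, whose Taylor coefficients
in $s$ are polynomials in $u$. Write $F(u,y)$ for $f$ after this substitution, and
\[
F=p(u)y^h+\cdots,\qquad f_z=q(u)y^k+\cdots,\qquad \kappa:=h-1-k,
\]
with $p,q\not\equiv0$. By (\ref{ff}),
\begin{equation}\label{k}
k=\sum_j\min\{e,O(\ga_j-\al)\},
\end{equation}
and the roots of $q$ are the coefficients of $y^e$ in those $\ga_j-\al$ which have order
$\geq e$. The same holds for $h$ and $p$, with the $\zeta_i$ in place of the $\ga_j$. In
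particular $\kappa$ depends only on $\LL$.

Let $\tau(u)$ be the value of $z_y=\al'(y)+euy^{e-1}$ at $y=0$. It is constant if $e>1$, and
equals $u+\al'(0)$ if $e=1$. The chain rule reads
\begin{equation}\label{chain}
F_u=y^ef_z,\qquad F_y=f_w+z_yf_z.
\end{equation}
By the first identity,
\begin{equation}\label{KL}
p\ \text{non-constant}\implies q=p',\quad k=h-e,\quad \kappa=e-1.
\end{equation}
This applies whenever $e=1$, for then $p=H(\tau,1)$ and $h=m$. By the second identity,
\begin{equation}\label{g}
g=z_y-A,\qquad A:=\frac{F_y}{f_z}=y^\kappa\,\frac{hp(u)+\cdots}{q(u)+\cdots}.
\end{equation}
If $\kappa\geq0$, then $g$ is holomorphic in $(u,s)$ near every point $(u,0)$ with $q(u)\neq0$. If
$\kappa<0$, then $p$ is constant by (\ref{KL}), so $1/g$ is holomorphic near $\C\times\{0\}$ and
vanishes on it. The \emph{limit slope} $G:=g|_{s=0}$ is therefore
\[
G=\tau\ \ (\kappa>0),\qquad G=\tau-hp/q\ \ (\kappa=0),\qquad G=\infty\ \ (\kappa<0).
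\]

\begin{signlem}
\textup{(i)} For $1<e<\infty$, the number $\kappa$ of the line $\LL^{(e)}(\ga_{j*})$ is positive, zero
or negative according as $e<d_j$, $e=d_j$ or $e>d_j$.

\textup{(ii)} We have $d_j=1$ if and only if $h_j=m$. This holds for exactly $r-1$ indices $j$.
\end{signlem}

\begin{proof}
Take $\al=\ga_j$. Setting $u=0$ shows that $h\leq h_j$, and that $p(0)=0$ if $h<h_j$. So by
(\ref{KL}),
\begin{equation}\label{alt}
\text{either}\quad h=h_j,\qquad\text{or}\quad \kappa=e-1\ \text{ and }\ k<h_j-1.
\end{equation}
This proves (i) if $h_j=\infty$.

Let $h_j<\infty$. By (\ref{k}), $k=k(e)$ is continuous, strictly increasing and unbounded, and
$k(1)=m-1\leq h_j-1$. Hence there is a unique $d\geq1$, necessarily rational, with
\begin{equation}\label{d}
k(d)=h_j-1.
\end{equation}
Since $z_y$ is bounded, (\ref{chain}) shows that $\Grad f$ has the same order as $(f_z,F_y)$. This
order is $h_j-1$ for $u=0$, and $\min\{k,h-1\}$ for generic $u$. If $e<d$, the minimum is less
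than $h_j-1$. If $e\geq d$, then $h=h_j$ by (\ref{alt}), and the minimum equals $h_j-1$. Thus
$d=d_j$. Now (\ref{alt}) says that $\kappa=k(d_j)-k(e)$, or else $e<d_j$ and $\kappa=e-1$. This
gives (i).

By (\ref{d}), $d_j=1$ means $h_j=m$, that is, $H(\ga_j'(0),1)\neq0$. The numbers $\ga_j'(0)$ are
the $m-1$ roots of $H_z(z,1)$. Differentiation lowers the multiplicity of each root of $H(z,1)$
by one, so $m-r$ of these numbers are roots of $H(z,1)$, and $r-1$ are not.
\end{proof}

\begin{slopelem}
\textup{(i)} If $\kappa\geq0$, the rational function $G$ is finite at $u=\infty$.

\textup{(ii)} $G$ is non-constant if and only if $\LL$ is a gradient canyon.
\end{slopelem}

\begin{proof}
Let $e>1$. Then $\tau$ is constant, and by (\ref{KL}) so is $p$ when $\kappa=0$. This gives (i), and
shows that $G$ is non-constant exactly when $\kappa=0$ and $q$ has a root. By the Sign Lemma, that
means that $\LL$ contains a polar of degree $e$.

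Let $e=1$. Then $G=\tau-mp/p'$ with $\deg p=m$, and both terms are $u$ plus a function bounded at
infinity. If $r=1$, then $p$ is a power of a linear function and $G$ is constant. If $r>1$, then
$p'$ has a root which is not a root of $p$, so $G$ has a pole. Finally, $\Ce$ is a canyon exactly
when $r>1$, by the Sign Lemma.
\end{proof}

\section{Proofs of Theorems A and B}\label{AB}

\begin{proof}[Proof of Theorem B]
Suppose the canyons of $\ga_i$ and $\ga_j$ meet, with $1<d_i\leq d_j$. If $d_i=\infty$, they are the
same singleton. Otherwise $\LL^{(d_i)}(\ga_{i*})=\LL^{(d_i)}(\ga_{j*})$. By the Sign Lemma for $\ga_i$
this line has $\kappa=0$, and by the Sign Lemma for $\ga_j$ we get $d_j=d_i$. So the canyons
coincide. This proves the first assertion. The second is part (ii) of the Sign Lemma.

Let $f$ have $\nu$ distinct roots $\zeta_i$. Each is a root of $f_z$ with multiplicity one less, so
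$(m-1)-(m-\nu)=\nu-1$ polars have finite degree. Hence $\nu-r$ polars have degree in $(1,\infty)$,
and $\Ce$ is minimal exactly when there are none.
\end{proof}

For Theorem A we describe $K$ on a line in two ways. First, along a level curve
$du/dy=-F_y/F_u=-y^{-e}A$, so that $y^e\,dg/dw=y^eg_y-Ag_u$. Where $g$ is holomorphic,
$yg_y=sg_s/N$ vanishes at $s=0$. So if $\kappa\geq0$ and $q(u_1)\neq0$, (\ref{K}) and (\ref{g}) give
\begin{equation}\label{limK}
\lim_{(u,s)\to(u_1,0)}|y|^{2e}K=\frac{2\,|(G-\tau)G'|^2}{(1+|G|^2)^3}\bigg|_{u=u_1}.
\end{equation}

Second, if $K\not\equiv0$, write $\Delta_f=Q(u)y^a+\cdots$ and $(f_z,f_w)=V(u)y^b+\cdots$, where
$Q\not\equiv0$ and $V=(V_1,V_2)\not\equiv0$. Note that $G=-V_2/V_1$. Put
\[
l:=a-3b,\qquad R:=(1+|\tau|^2)^{-l}\,|Q|^2\,\|V\|^{-6}.
\]
Since $\|(z,w)\|^2\sim(1+|\tau|^2)|y|^2$, formula (\ref{K}) gives
\begin{equation}\label{R}
\xi=\al+uy^e+\cdots,\quad Q(u)V(u)\neq0\implies K_*(\xi_*)=(2R(u),2l).
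\end{equation}

\begin{proof}[Proof of Theorem A]
Take $\al=\ga$ and $e=d$. Then $\kappa=0$, and neither $G-\tau=-hp/q$ nor $G'$ vanishes identically.
Comparing (\ref{limK}) with (\ref{R}), we find $l=-d$ and
\begin{equation}\label{Rga}
R_\ga=R=(1+|\tau|^2)^d\,\frac{|(G-\tau)G'|^2}{(1+|G|^2)^3}.
\end{equation}
By (\ref{chain}), $V=(q,hp-\tau q)$, so $V$ can vanish only at a root of $p$. Such roots exist only
if $d=1$, and then $G-\tau=-mp/p'$ vanishes at them, and so does $R_\ga$. Hence $R_\ga$ is real
analytic on $\C$, and (\ref{R}) applies wherever $R_\ga>0$. Also $R_\ga$ is not constant: it has a
zero if $d=1$, and tends to $0$ at infinity if $d>1$.

It follows that $R_\ga(u_0)>0$, and that $R_\ga=R_\ga(u_0)$ only on a proper real analytic subset.
So (\ref{R}) gives conditions (1) and (2) for $\beta=\ga+u_0y^d$.

For (3), choose $0<\epsilon<d-1$ such that no $O(\ga_j-\ga)$ lies in $(d-\epsilon,d)$. If
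$e:=O(\xi-\beta)$ lies in this interval, then $\xi=\ga+u_1y^e+\cdots$ with $u_1\neq0$. On
$\LL^{(e)}(\ga_*)$ we have $\kappa>0$, and $0$ is the only root of $q$. By (\ref{limK}), $|y|^{2e}K$ is
bounded along $\xi_*$. As $e<d$, we get $K_*(\xi_*)\ll K_*(\beta_*)$.

\medskip

Conversely, let $\DD^{(e)}(\beta_*;0)$ be a bump, and take $\al=\beta$. By (2), $K\not\equiv0$. Let $i$
and $i'$ be the orders of $Q$ and $V$ at $u=0$. For small rational $\epsilon>0$, the leading terms of
$\Delta_f$ and $(f_z,f_w)$ along $\beta+y^{e+\epsilon}$ are those of $Q(y^\epsilon)y^a$ and
$V(y^\epsilon)y^b$. So $K$ has exponent $2l+2(i-3i')\epsilon$ along this arc, and (1) forces $i=3i'$.
Then $R$ extends continuously to $0$, with $R(0)>0$, and the value of $K_*$ on these arcs, hence on
$\beta_*$, is $(2R(0),2l)$. By (2) and (\ref{R}), $R$ has a local maximum at $0$ and is not constant
near $0$.

If $\LL^{(e)}(\beta_*)$ is a canyon, then $\beta=\ga+u_0y^e+\cdots$ for a polar $\ga$ of degree $e$, and
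$R(u)=R_\ga(u_0+u)$. The bump has the stated form.

If not, $G$ is constant by the Slope Lemma, so $V$ is a polynomial $v(u)$ times a fixed vector, and
\[
\log R=\text{const}+2\log|Q/v^3|-l\log(1+|\tau|^2).
\]
If $e>1$ or $l\leq0$, this is subharmonic near $0$, contradicting the maximum principle. So $e=1$
and $l>0$, and $r=1$ because $\Ce$ is not a canyon. This is the stated exception.
\end{proof}

\begin{starex}
For $f=\frac14z^4-\frac15w^5$ we have $\ga=0$, and (\ref{d}) reads $3d=4$. Then $G=u^{-3}$, and
(\ref{Rga}) gives $R_\ga=9|u|^4/(1+|u|^6)^3$, in agreement with \cite{KKP}.
\end{starex}

\section{Proof of Theorems C and D}\label{CD}

On $\C$ we have $\omega=d\theta$, where $\theta:=-\sqrt{-1}\,\bar t\,dt/(1+|t|^2)$. Let $g$ be meromorphic
on a compact Riemann surface $X$ with piecewise smooth boundary, and finite on $\partial X$. On a
circle shrinking to a pole of order $\nu$, the integral of $g^*\theta$ has the same limit as that of
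$-\sqrt{-1}\,dg/g$, namely $-2\pi\nu$. So Stokes' theorem gives
\begin{equation}\label{stokes}
\int_Xg^*\omega=2\pi\cdot\#\{\text{poles of }g\}+\int_{\partial X}g^*\theta,
\end{equation}
the poles being counted with multiplicity.

\begin{proof}[Proof of the Polar Formula]
\emph{The horn.} Write the $e$-jet at the centre of the horn as $\al+ay^e$, where $\al$ has only
exponents $<e$. Let $\Phi(u,s)=(z,w)$ be the map (\ref{sub}). Let $\Gamma$ be the group of $N$-th roots
of unity $\lambda$ such that $s\mapsto\lambda s$ fixes $\al$; thus $\al$ has $N/|\Gamma|$ conjugates. Put
\[
U:=\bigcup_{\lambda\in\Gamma}\{|u-\lambda^{Ne}a|\leq\rho\},\qquad
\Omega:=\{(u,s)\mid u\in U,\ \|\Phi(u,s)\|\leq\eta\},
\]
and $X_c:=\Omega\cap\{F=c\}$. We first take $\rho>|a|$ so large that the roots of $pq$ are interior to
$U$, then $\eta$ small, and then $c\neq0$ small.

For $s\neq0$, $\Phi$ is a local isomorphism. Distinct conjugates of $\al$ differ at an order $<e$, so
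the fibres of $\Phi$ in $\Omega\setminus\{s=0\}$ are the orbits
$\{(\lambda^{-Ne}u,\lambda s)\mid\lambda\in\Gamma\}$. Hence $X_c$ covers $\SU_c\cap H_{orn}$ with $|\Gamma|$
sheets, and by (\ref{gauss}),
\begin{equation}\label{cover}
\int_{\SU_c\cap H_{orn}}K\,dS=\frac1{|\Gamma|}\int_{X_c}g^*\omega.
\end{equation}

On $\Omega$, the factorizations (\ref{ff}) become
\[
F=\text{unit}\cdot s^{Nh}\prod\Big(u-\frac{\zeta_i-\al}{y^e}\Big),\qquad
f_z=\text{unit}\cdot s^{Nk}\prod\Big(u-\frac{\ga_j-\al}{y^e}\Big),
\]
over the $i$ with $O(\zeta_i-\al)\geq e$ and the $j$ with $O(\ga_j-\al)\geq e$. The factors in brackets
vanish on discs $Z_i$ and $P_j$, each parametrized by $s$. As $\eta$ is small, these discs lie over the
interior of $U$ and are transverse to $\|\Phi\|=\eta$, and any two of them are either equal or disjoint
off $s=0$.

Assume for now that $\kappa\geq0$. We compute the two terms of (\ref{stokes}) for $X=X_c$.

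\medskip

\emph{The poles.} Since $c$ is a regular value, $f_z$ and $f_w$ have no common zero on $X_c$. So the
poles of $g$ are the intersections of $X_c$ with the $P_j$, multiplicities included. If $h_j=\infty$,
then $P_j$ misses $X_c$. Otherwise $F|_{P_j}$ vanishes only at $s=0$, to order $Nh_j$, so it takes the
value $c$ exactly $Nh_j$ times. The number of poles is thus $N\sum h_j$, over the $j$ with
$O(\ga_j-\al)\geq e$ and $h_j<\infty$.

A polar whose arc lies in $\LL$ agrees below order $e$ with exactly one of the $N/|\Gamma|$ conjugates
of $\al$, and conjugation preserves $h_j$. Therefore
\begin{equation}\label{poles}
\#\{\text{poles of }g\}=|\Gamma|\cdot S,\qquad S:=\sum_{\ga_{j*}\in\LL,\ d_j<\infty}h_j.
\end{equation}
Every polar in $\LL$ has $d_j\geq e$, trivially if $e=1$ and by the Sign Lemma if $e>1$. So its canyon
is contained in $\LL$, and $S$ is the sum in (\ref{PF}).

\medskip

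\emph{The boundary.} The set $F=0$ meets $\partial\Omega$, transversally, along $\partial U\times\{0\}$ and
the circles $\partial Z_i$. By compactness, $\partial X_c$ lies in any given neighbourhood of these curves
once $c$ is small. Near a point of one of them, $F=\sigma^\nu$, where $\sigma$ is a local coordinate and
$\nu$ is the multiplicity of the component of $F=0$ through the point. There $X_c$ consists of the $\nu$
sheets $\sigma=c^{1/\nu}$, which converge smoothly to that component as $c\to0$.

Moreover $g$ is holomorphic near these curves. Near $\partial U\times\{0\}$ this holds because
$\kappa\geq0$ and $q\neq0$. Near $\partial Z_i$ we have $\sigma=\text{unit}\cdot(z-\zeta_i(w))$, so
$g=-\sigma_w/\sigma_z$ is holomorphic, and equals $\zeta_i'$ on $Z_i$. Hence
\begin{equation}\label{bdry}
\begin{split}
\lim_{c\to0}\int_{\partial X_c}g^*\theta
&=Nh\int_{\partial U}G^*\theta+\sum_i\int_{\partial Z_i}(\zeta_i')^*\theta\\
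&=-Nh\int_{\C\setminus U}G^*\omega+\sum_i\int_{Z_i}(\zeta_i')^*\omega.
\end{split}
\end{equation}
The second equality holds because $\zeta_i'(y)$ is holomorphic in $s$ on $Z_i$, and $G$ is holomorphic
outside $U$, including at $u=\infty$ by the Slope Lemma.

As $\eta\to0$, the discs $Z_i$ shrink to points, so the last sum tends to $0$. The remaining term does
not depend on $\eta$, and tends to $0$ as $\rho\to\infty$, since $\C\setminus U$ shrinks to the point
$\infty$. Now (\ref{stokes})--(\ref{bdry}) give $\mer_f(\LL)=2\pi S$.

\medskip

\emph{The case $\kappa<0$.} Here $p$ is constant, so there are no $Z_i$, and $1/g$ is holomorphic on
$\Omega$ and vanishes at $s=0$. As $\omega$ is invariant under $t\mapsto1/t$, we may apply (\ref{stokes})
to $1/g$. There are no poles, and the boundary term tends to $0$ with $c$, by the convergence of
$\partial X_c$ described above. So $\mer_f(\LL)=0$. The sum in (\ref{PF}) is empty, because $e>1$ and
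every polar in $\LL$ has $d_j<e$ by the Sign Lemma.
\end{proof}

\begin{proof}[Proof of Theorems C and D]
By Theorem B, the polars lying in $\CC_i$ are exactly those whose canyon is $\CC_i$. So (\ref{PF}) gives
\[
\mer_f(\CC_i)=2\pi\sum_{\ga_{j*}\in\CC_i}h_j=2\pi[\mu_f(\CC_i)+m(\CC_i)]>0.
\]
Singletons have $\mer_f=0$ by definition, and Theorem C follows. For Theorem D, group the terms of
(\ref{PF}) by canyon. The polars of degree one contribute only when $\LL=\Ce$. There are $r-1$ of
them, each with $h_j=m$, which accounts for the term $2\pi m(r-1)$. If there are exactly $r$ distinct
$\zeta_i$, the count in the proof of Theorem B shows that $n=0$.
\end{proof}

For an isolated singularity, the Milnor number is $\mu_f=\sum_jO(f_w(\ga_j(y),y))=\sum_j(h_j-1)$. So
(\ref{PF}) includes Langevin's formula $\mer_f(\Ce)=2\pi(\mu_f+m-1)$.

\section{Notes}\label{notes}

(\textbf{I}) Where $f_z\neq0$, a level curve is a graph $z=z(w)$ with $z'=g$. Its metric is
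$E|dw|^2$, with $E=1+|g|^2$, and its Gaussian curvature is
\[
-\frac2E\,\partial_w\partial_{\bar w}\log E=-\frac{2|dg/dw|^2}{E^3}.
\]
Differentiating $f(z(w),w)=c$ twice gives $dg/dw=\Delta_f/f_z^3$. This proves (\ref{K}), and multiplying
by $dS=\frac{\sqrt{-1}}2E\,dw\wedge d\bar w$ gives (\ref{gauss}). Formula (\ref{gauss}) and the last
expression in (\ref{K}) extend to the poles of $g$ by continuity.

\medskip

(\textbf{II}) We explain the two amendments; the comparison is with the arXiv text of \cite{KKP}.

Condition (3) of Definition \ref{bump} is worded there so as to include $O(\xi-\beta)=d$. By (\ref{R}),
it would then fail at every maximum of $R_\ga$ with $d>1$, since $\beta$ and $\beta+uy^d$ give the same
exponent for small $u$. The proof in \cite{KKP} addresses the range $O(\xi-\beta)<d$, which we have
adopted.

Theorem A is stated there for minimal canyons, with the claim that these give all bumps. Our statement
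contains the direct part, and also the converse for all bumps of degree $>1$. In degree one that
converse is false, in two ways.

For $f=z^4-2z^2w^2-w^{100}$, the canyon $\Ce$ is not minimal. With $\al=0$ and $e=1$ we find
$G=u/(u^2-1)$ and
\[
R=(1+|u|^2)\,\frac{|u(u^2-2)(u^2+1)|^2}{(|u^2-1|^2+|u|^2)^3}.
\]
As $R(1)=8$ and $R\to1$ at infinity, $R$ attains a maximum on $\C$. This gives a bump of degree one.

For $f=z^2(1+w^3)-w^7$, we have $r=1$, and $\Ce$ is not a canyon at all. Along $\xi=uy+\cdots$ with
$u\neq0$, we have $g\sim-\frac32zw^2$ and $dg/dw\sim-3zw$, so
\[
K_*(\xi_*)=\big(18|u|^2/(1+|u|^2)^2,\ 4\big).
\]
Every $u$ with $|u|=1$ gives a bump. So the exception in Theorem A does occur.

\medskip

(\textbf{III}) Reading total curvature as a number of polar points is the idea of Langevin
\cite{langevin}. Formula (\ref{stokes}) is the argument principle in the spherical form familiar from the
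Ahlfors--Shimizu approach to value distribution. The observation (\ref{KL}) underlies the Kuo--Lu lemma
\cite{KL}. The substitution (\ref{sub}) comes from \cite{KKP}, where the curvature inside a canyon, and
the term $2\pi m(r-1)$, are computed from the degree of a rational function of $u$. Equation (\ref{d})
appears in \cite[\S7]{KKP} as a consequence of a Newton polygon construction, and is encoded in the
augmented polygon of \cite{MPT}.

What we add is the use of (\ref{stokes}) on a whole horn, with the sign of $\kappa$ controlling the
boundary, and the use of the maximum principle to exclude bumps outside the canyons. We do not discuss
the linking numbers of \cite[Theorem E]{KKP}, or the remarks there on extending $\mer_f$ to a measure.

\end{document}
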